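\documentclass[10pt,a4paper]{article}
\title{The zeros of the spectral zeta function\\
of the non-commutative harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\noindent{\bf Abstract}:
The spectral zeta function of the non-commutative harmonic oscillator
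is a deformation of the Riemann zeta function.
We locate its zeros for all parameters $\alpha\ne\beta$.
At height $T$, asymptotically half of them lie at distance
$(1+o(1))\log\log T/\log T$ to the left of the critical line.
The other half stay near the line on the scale $1/\log T$,
and a positive proportion lie to its right.
On all scales between $1/\log T$ and $1$, the zeros on the right converge
to the determinantal point process with the Bergman kernel.
We also show that there is neither a functional equation nor an Euler product.

\section{Introduction}

Let $\alpha,\beta>0$ and $\alpha\beta>1$.
The non-commutative harmonic oscillator of Parmeggiani and Wakayama \cite{PW} is
\[
Q=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix}
\Bigl(-\frac{\partial_x^2}{2}+\frac{x^2}{2}\Bigr)
+\begin{bmatrix}0&-1\\1&0\end{bmatrix}\Bigl(x\partial_x+\frac12\Bigr),
\]
acting in $L^2(\R)^{\oplus2}$.
Its eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ give the Dirichlet series
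$\zeta_Q(s)=\sum_n\lambda_n^{-s}$.
Ichinose and Wakayama \cite{IW1} continued it to the whole plane.
The only pole is at $s=1$, with residue
\[
v=\frac{\alpha+\beta}{\sqrt{\alpha\beta(\alpha\beta-1)}} .
\]
For $\alpha=\beta$ one has $\zeta_Q(s)=2(\alpha^2-1)^{-s/2}(2^s-1)\zeta(s)$,
and the basic question is which properties of $\zeta(s)$ survive when $\alpha\ne\beta$.

This question has been studied mainly at the integers.
Starting from \cite{IW2}, Ochiai \cite{O} evaluated $\zeta_Q(2)$
by a complete elliptic integral, and higher values are treated in \cite{KW1,N,WZ}.
Kimoto and Wakayama \cite[\S3.3]{KW2} expect that $\zeta_Q$ has
neither an Euler product nor a functional equation.
We know of no earlier result on the non-real zeros for $\alpha\ne\beta$.

In this paper we determine their horizontal distribution.
{\em We assume throughout that $\alpha\neq\beta$};
all constants may depend on $\alpha$ and $\beta$.
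We shall see that each strip $-A\le\Re s\le-\frac12$ contains only finitely many zeros.
Let $\cZ(T)$ be the multiset of zeros $\rho$ with $\Re\rho>-\frac12$ and $T<\Im\rho\le2T$,
and let $N(T)$ be its cardinality.

\begin{theorem}\label{th:1}
As $T\to\infty$, we have $N(T)=\frac{T}{2\pi}\log T+O(T)$, and the following hold.
\begin{enumerate}
\item[\rm(i)] For each fixed $0<\eps<1$, the number of $\rho\in\cZ(T)$ with
\[
\Bigl|\Re\rho-\Bigl(\frac12-\frac{\log\log T}{\log T}\Bigr)\Bigr|
<\eps\,\frac{\log\log T}{\log T}
\]
is $(\frac12+o(1))N(T)$.
\item[\rm(ii)] If $\psi(T)\to\infty$ and $\psi(T)=o(\log\log T)$,
the number of $\rho\in\cZ(T)$ with $|\Re\rho-\frac12|<\psi(T)/\log T$
is $(\frac12+o(1))N(T)$.
\item[\rm(iii)] The number of $\rho\in\cZ(T)$ with $\Re\rho>\frac12+1/\log T$
is $\gg N(T)$, and
\begin{equation}\label{eq:right}
\sum_{\rho\in\cZ(T),\ \Re\rho>1/2}\Bigl(\Re\rho-\frac12\Bigr)
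\sim\frac{T}{4\pi}\log\log T .
\end{equation}
\end{enumerate}
\end{theorem}

Thus more than half of the zeros are off the critical line,
however close $\alpha$ is to $\beta$,
and they are not placed symmetrically about it.
On the right we also obtain the local statistics.

\begin{theorem}\label{th:2}
Let $t$ be uniformly distributed in $[T,2T]$.
As $\delta\to+0$ and $\delta\log T\to\infty$, the random function
\[
z\longmapsto\sqrt{\delta/v}\;\zeta_Q\Bigl(\frac12+it+\delta z\Bigr)\qquad(\Re z>0)
\]
converges in law, for locally uniform convergence,
to the Gaussian analytic function with covariance $1/(z+\bar w)$.
Its zeros converge in law to the determinantal point process with kernel
$1/(\pi(z+\bar w)^2)$.
\end{theorem}

The expectation of \cite{KW2} is confirmed along the way, in the following form.

\begin{theorem}\label{th:3}
{\rm(i)} There is no identity
\[
\zeta_Q(s)=e^{as}\prod_{l=1}^m\Gamma(a_ls+b_l)^{\pm1}\cdot D(k-s)
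\]
in a left half-plane, where $a,a_l,k\in\R$, $b_l\in\C$, and
$D(s)=\sum d_n\nu_n^{-s}$ $(0<\nu_1<\nu_2<\cdots)$
converges absolutely for large $\Re s$.

{\rm(ii)} There is no identity
$\zeta_Q(s)=C\lambda_1^{-s}\prod_p(1-p^{-s})^{-1}$ in a right half-plane,
where $p$ runs over a sequence of real numbers greater than $1$.
\end{theorem}

The closest earlier results concern other Dirichlet series.
For series with independent random coefficients,
the limit in Theorem~\ref{th:2} was found by
Buraczewski, Dong, Iksanov and Marynych \cite{BDIM}.
That its zeros are determinantal is the theorem of Peres and Vir\'ag \cite{PV}.
For the Hurwitz zeta function with certain rational parameters,
Gonek \cite{G} showed that a positive proportion of the zeros are off the line.
For irrational parameters, Heap and Sahay \cite{HS} conjecture a Gaussian law,
guided by the paucity of multiplicative relations proved in \cite{HSW}.

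Our difficulty is that we have no arithmetic information on the $\lambda_n$
from which such a paucity could be derived.
We derive it instead from the {\em divergence} of their asymptotic series.
Section~2 obtains this series and proves that it diverges.
Section~3 bounds the number of multiplicative relations.
In Section~4 we compare $\zeta_Q$ with $\zeta$ and prove Theorem~\ref{th:3}.
Theorems~\ref{th:1} and~\ref{th:2} are proved in Section~5.

\section{An expansion of the eigenvalues}

Exchanging $\alpha$ and $\beta$ does not change the spectrum, so let $\alpha>\beta$.
The matrix
\[
M(\theta)=2\begin{bmatrix}\alpha&\cos\theta\\ \cos\theta&\beta\end{bmatrix}
\]
has eigenvalues $\mu_\pm=\alpha+\beta\pm\sqrt{(\alpha-\beta)^2+4\cos^2\theta}$,
and $\mu_+>\mu_->0$. Define $\omega_+>\omega_->0$ by
\[
\frac{\pi}{\omega_\pm}=\int_0^{2\pi}\frac{d\theta}{\mu_\pm(\theta)} .
\]
Integrating the trace of $M^{-1}$ gives $\omega_+^{-1}+\omega_-^{-1}=v$.

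\begin{proposition}\label{prop:eig}
Apart from finitely many, the eigenvalues of $Q$, counted with multiplicity,
form two sequences $\lambda_j(x)$ $(j=\pm,\ x\in\frac12+\Z,\ x\ge x_0)$
with complete asymptotic expansions
\[
\log\frac{\lambda_j(x)}{\omega_jx}\sim h_j(1/x),\qquad
h_j(u)=c_ju^2+\cdots\in\R[[u^2]] .
\]
We have $c_-<0<c_+$, and both series $h_\pm$ have radius of convergence zero.
\end{proposition}

That the large eigenvalues are governed by two scalar problems
is known from the work of Parmeggiani \cite{P}.
The last sentence of the proposition is what we need in addition.
We use a periodic first-order system,
which is a variant of the Fuchsian description in \cite{O1}.

Let $P=\operatorname{diag}(1,-1)$. For $\kappa\in\R$, let $\cL_\kappa$ be the operator
$-i(M\partial_\theta+\frac14M')$ on smooth functions with
$\varphi(\theta+\pi)=e^{i\pi\kappa}P\varphi(\theta)$.
Such a function is given by a rapidly decreasing sequence $(u_k)_{k\in\kappa+\Z}$.
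Here $u_k$ is the coefficient of $e^{ik\theta}$ in the first or the second component,
according as $k-\kappa$ is even or odd.
Put $\alpha_k=\alpha$ or $\beta$ accordingly. Then
\begin{equation}\label{eq:jacobi}
(\cL_\kappa u)_k=2k\alpha_ku_k+(k-\tfrac34)u_{k-1}+(k+\tfrac34)u_{k+1}.
\end{equation}
The product of the two entries linking $k$ and $k+1$ is $p_k=(k+\frac14)(k+\frac34)$.

\begin{lemma}\label{lem:L}
{\rm(a)} The multiplicity of $\lambda>0$ as an eigenvalue of $Q$ is the sum of
the algebraic multiplicities of $\lambda$ and $-\lambda$ for $\cL_{1/4}\oplus\cL_{5/4}$.

{\rm(b)} For every $\kappa\in\R$, each eigenvalue $\lambda>\alpha+1$ of $\cL_\kappa$
is algebraically simple.
\end{lemma}
Proof:
(a) In the Hermite basis, $Q$ is the sum of four Jacobi matrices.
The index $n\ge0$ runs over the even or over the odd integers.
The diagonal entries are alternately $\alpha(n+\frac12)$ and $\beta(n+\frac12)$,
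starting with either, and the entry linking $n$ and $n+2$ has square $(n+1)(n+2)/4$.

For $\kappa=\frac14,\frac54$, the sequences supported on $k\ge\frac14$
form an invariant subspace of (\ref{eq:jacobi}).
Put $2k=n+\frac12$ on this subspace and $2k=-(n+\frac12)$ on the quotient.
Comparing the diagonal entries and the $p_k$, we see that
$\cL_{1/4}\oplus\cL_{5/4}$ acts as $Q_{\rm even}$ on the subspace
and as $-Q_{\rm odd}$ on the quotient.
The change of basis is diagonal, and both it and its inverse have polynomial growth.
Since $Q$ is globally elliptic, its eigenfunctions are Schwartz functions
and its resolvent preserves the Schwartz space \cite{P}.
The spectra of $Q_{\rm even}$ and $-Q_{\rm odd}$ are disjoint, so (a) follows.

(b) This is an analogue of Ince's theorem on the Mathieu equation.
Let $k_0\in(\kappa+\Z)\cap[-1,0)$. Then $|p_{k_0}|<1$, and $p_k>0$ for $k\ne k_0$.
Symmetrizing the parts $k\le k_0$ and $k>k_0$ separately, we write $\cL_\kappa$ as
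\[
(u_-,u_+)\longmapsto
\bigl(-B_-u_-+a\langle u_+,e_+\rangle e_-,\ B_+u_++a'\langle u_-,e_-\rangle e_+\bigr).
\]
Here $aa'=p_{k_0}$, the $B_\pm$ are real symmetric,
and $e_-,e_+$ are the unit vectors at $k_0,k_0+1$.
For $k\neq k_0$ we have
\[
2\sqrt{p_k}\,|u_ku_{k+1}|\le|k+\tfrac12|\,(\alpha_k|u_k|^2+\alpha_{k+1}|u_{k+1}|^2),
\]
whence $B_\pm\ge-\alpha$.
Using the Friedrichs extension, put $g=(\lambda+B_-)^{-1}e_-$. Then $|g|<1$.

An eigenvector $u$ satisfies $u_-=a\langle u_+,e_+\rangle g$,
and the recurrence then determines it from $\langle u_+,e_+\rangle$.
So the eigenspace is spanned by one real vector $u$.
The vector $\tilde u=(a'\langle u_+,e_+\rangle g,\,u_+)$
annihilates the image of $\cL_\kappa-\lambda$, and
\[
\langle\tilde u,u\rangle=|u_+|^2+p_{k_0}\langle u_+,e_+\rangle^2|g|^2>0 .
\]
Hence there is no Jordan block.
QED

\medskip
Let $U$ be the rotation by the angle
$\gamma=\frac12\arctan(2\cos\theta/(\alpha-\beta))$,
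so that $M=U\Lambda U^{-1}$ with $\Lambda=\operatorname{diag}(\mu_+,\mu_-)$.
The substitution $\varphi=U\Lambda^{-1/4}y$ preserves the boundary condition
and turns $\cL_\kappa\varphi=\lambda\varphi$ into
\begin{equation}\label{eq:system}
y'=\begin{bmatrix}i\lambda/\mu_+&b_1\\-b_2&i\lambda/\mu_-\end{bmatrix}y ,
\end{equation}
where, with $q=\mu_+/\mu_-$,
\[
b_1=\frac{\gamma'}4(3q^{1/4}+q^{-3/4}),\qquad
b_2=\frac{\gamma'}4(3q^{-1/4}+q^{3/4}).
\]
The $\mu_\pm$ are even and $\pi$-periodic. The $b_l$ are odd and $\pi$-antiperiodic.
Let $Y$ be the fundamental matrix with $Y(0)=1$, and put $\Psi(\lambda)=PY(\pi)$.
This is an entire function of exponential type.
The algebraic multiplicities for $\cL_\kappa$ are the orders of the zeros of
$\det(\Psi(\lambda)-e^{i\pi\kappa})$.

Put $w=\mu_-^{-1}-\mu_+^{-1}>0$.
We solve the Riccati equation for $y_2/y_1$ by iteration:
\[
f_0=0,\qquad f_{n+1}=\frac{f_n'+b_2+b_1f_n^2}{i\lambda w},\qquad
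R_n(\lambda)=i\int_0^{2\pi}b_1f_n\,d\theta .
\]
Each $f_n$ is $\pi$-antiperiodic and is a polynomial in $1/(i\lambda)$
with real coefficients. Moreover $f_n(-\theta,-\lambda)=f_n(\theta,\lambda)$,
and $f_{n+1}-f_n$ is divisible by $\lambda^{-n-1}$.
Thus the $R_n$ are real and odd, and they converge formally to a series
\[
R(\lambda)=\frac{I}{\lambda}+\cdots,\qquad I=\int_0^{2\pi}\frac{b_1b_2}{w}\,d\theta>0 .
\]
Write $S_{\pm,n}=\pi\lambda/\omega_\pm\mp R_n$ and $S_\pm=\pi\lambda/\omega_\pm\mp R$.

\begin{lemma}\label{lem:wkb}
There is $C$ such that $|R_n(\lambda)|\le C$ for $n\ge1$ and $|\lambda|\ge Cn$.
If moreover $|\Im\lambda|\le1$, then
\[
\det\Psi=-e^{i(S_{+,n}+S_{-,n})/2},\qquad
\operatorname{tr}\Psi=e^{iS_{+,n}/2}-e^{iS_{-,n}/2}+\mathcal E_n ,
\]
where $\mathcal E_n=O_n(|\lambda|^{-n})$,
and $\mathcal E_n=O(|\lambda|2^{-n})$ uniformly in $n$.
\end{lemma}
Proof:
The functions $b_1,b_2,1/w$ are holomorphic and bounded in a strip $|\Im\theta|\le2\tau$.
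For large $C$, Cauchy's estimate and induction on $m\le n$ give
$|f_{m+1}-f_m|\le2^{-m-1}$ in $|\Im\theta|\le\tau(2-m/n)$.
Indeed, each step multiplies the bound by $O(n/|\lambda|)$.
In particular $|f_n|\le1$.

In the unknowns $y_1$ and $y_2-f_ny_1$ the boundary condition is unchanged,
and the matrix in (\ref{eq:system}) becomes
\[
\begin{bmatrix}i\lambda/\mu_++b_1f_n&b_1\\
-i\lambda w(f_{n+1}-f_n)&i\lambda/\mu_--b_1f_n\end{bmatrix}.
\]
Now apply Liouville's formula, and apply Gronwall's inequality
with the lower left entry as the perturbation.
QED

\medskip
\noindent Proof of Proposition~\ref{prop:eig}:
For $|\xi|=1$ and $|\Im\lambda|\le1$, Lemma~\ref{lem:wkb} gives
\begin{equation}\label{eq:det}
\det(\Psi-\xi)=(\xi-e^{iS_{+,n}/2})(\xi+e^{iS_{-,n}/2})+O_n(|\lambda|^{-n}).
\end{equation}
The large zeros of each factor are real, simple and uniformly separated.
Take $\xi=\pm e^{i\pi/4}$, and use Rouch\'e's theorem, Lemma~\ref{lem:L}(a)
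and the oddness of $S_{\pm,n}$.
We find that the large eigenvalues of $Q$, in increasing order, agree up to
$O_n(\lambda^{-n/2})$ with the solutions of
$S_{\pm,n}(\lambda)=\pi x$, $x\in\frac12+\Z$.
Formal inversion of $S_\pm(\lambda)=\pi x$ gives the expansions,
with $c_\pm=\pm I/(\pi\omega_\pm)$.

Suppose that one of the $h_\pm$ converges. Then $R$ converges for large $|\lambda|$, and
\[
\Delta(\lambda)=\operatorname{tr}\Psi-e^{iS_+/2}+e^{iS_-/2}
\]
is holomorphic and of exponential type in some region $|\lambda|\ge A$.
For large $n$, the function $R-R_n$ is uniformly bounded on $|\lambda|\ge Cn$
and is divisible by $\lambda^{-n-1}$.
By Schwarz's lemma it is $O(2^{-n})$ on $|\lambda|\ge2Cn$.
Taking $n=\lfloor|\lambda|/2C\rfloor$ in Lemma~\ref{lem:wkb},
we see that $\Delta$ decays exponentially on the real axis.

In the variable $z=\lambda+A^2/\lambda$, the function $\Delta$ is of exponential type
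in the upper half-plane and bounded on $\R$, and
$\int_\R\log|\Delta|\,(1+z^2)^{-1}dz=-\infty$. Hence $\Delta=0$.
So (\ref{eq:det}) holds exactly, with $S_\pm$ in place of $S_{\pm,n}$.
Since $S_--S_+\to+\infty$, there are arbitrarily large real $\lambda$ with
$e^{iS_+/2}=-e^{iS_-/2}$. Call this common value $e^{i\pi\kappa}$.
Then $\lambda$ is a multiple eigenvalue of $\cL_\kappa$,
contrary to Lemma~\ref{lem:L}(b).
QED

\section{Multiplicative relations among the eigenvalues}

Fix $r\ge1$, branches $j_1,\dots,j_r\in\{+,-\}$ and signs $e_1,\dots,e_r\in\{1,-1\}$.
Call $(x_1,\dots,x_r)\in(\frac12+\Z)^r$ {\em paired}
if the indices can be divided into pairs $\{i,l\}$
with $j_i=j_l$, $e_i=-e_l$ and $x_i=x_l$.

\begin{proposition}\label{prop:paucity}
For $0<\eta<1$ there is $K$ with the following property.
If $X\ge K$, $X^\eta\le N_i\le X$ and $y\in\R$,
then the number of unpaired tuples with $N_i\le x_i<2N_i$ and
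\[
\Bigl|\sum_{i=1}^re_i\log\lambda_{j_i}(x_i)-y\Bigr|\le X^{-K}
\]
is at most $X^{-1/K}(N_1\cdots N_r)^{1/2}$.
\end{proposition}

This is false for $\alpha=\beta$.
We shall place most solutions on an algebraic variety by the determinant method
of Bombieri, Pila and Wilkie \cite{BP,PiW}.
Habegger \cite{H} extended that method to approximate solutions for definable functions.
As we have only formal series, we pass instead to a non-archimedean field
in which they converge.
There we use Noether normalization, following Binyamini and Kato \cite{BK}.
The resulting variety is controlled by the next lemma,
a form of Abel's elimination method for functional equations.

\begin{lemma}\label{lem:abel}
Let $\K$ be algebraically closed of characteristic zero,
and let $p$ be a smooth point of an irreducible variety $V\subset\K^r$.
Suppose that $G_i\in\K[[x_i-p_i]]$ satisfy $\sum G_i=0$ in $\widehat\cO_{V,p}$.
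Suppose also that $x_1$ is non-constant on $V$,
and that every other $x_i$ is constant or algebraically independent of $x_1$.
Then $G_1'$ satisfies a linear differential equation over $\K(x_1)$
all of whose singular points, including $\infty$, are regular.
\end{lemma}
Proof:
Let $F=\K(V)$, and let $E$ be the algebraic closure of $\K(x_1)$ in $F$.
The derivations of $F/\K$ act on the fraction field of $\widehat\cO_{V,p}$.
Inside that field, let $W_s$ be the $F$-span of $G_2,\dots,G_s$ and all their derivatives,
with $W_1=0$. It is stable under all these derivations.
Let $H$ be the $E$-span of $G_1$ and its derivatives, and put $H_s=H\cap W_s$.
By hypothesis $H_r=H$.
Since $H$ is a cyclic module over the Noetherian ring $E[d/dx_1]$,
each $H_s/H_{s-1}$ is finitely generated over that ring.

The map $F\otimes_E(H_s/H_{s-1})\to W_s/W_{s-1}$ is injective.
Indeed, take a shortest $F$-linear relation among $E$-independent elements,
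with one coefficient equal to $1$.
A derivation killing $x_1$ kills $H$, so by minimality it kills all the coefficients.
These therefore lie in $E$, a contradiction.

Fix $s\ge2$, and choose a transcendence basis $x_1,t_2,\dots,t_m$ of $F$ with
$x_s\in\K'=\K(t_2,\dots,t_m)$.
For the derivation $\partial/\partial x_1$ of $F/\K'$,
the space $W_s/W_{s-1}$ is spanned by horizontal vectors.
Hence $F\otimes_E(H_s/H_{s-1})$ is a submodule of a trivial differential module
of finite rank, and is itself trivial.
Thus $H_s/H_{s-1}$ has finite rank, and it becomes trivial after extending
the constants to $\K'$ and passing to the finite extension $F$ of $E\K'$.
So it has regular singularities.
Regularity is preserved by extensions of modules, by restriction from $E$ to $\K(x_1)$,
and by passing to submodules (see \cite{vPS} for these standard facts).
QED

\medskip
\noindent Proof of Proposition~\ref{prop:paucity}:
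Suppose that there is a counterexample for each $K=1,2,\dots$,
and take their ultraproduct with respect to a non-principal ultrafilter.
Then $K$ and $X$ are infinite, and the unpaired solutions form an internal set $S$.
For $z\in{}^*\C$ and internal $S'\subset S$ put
\[
\|z\|=\exp\operatorname{st}\frac{\log|z|}{\log X},\qquad d(S')=\log\|\#S'\|,
\]
where st is the standard part.
With $n_i=\log\|N_i\|\in[\eta,1]$, we have $d(S)\ge\frac12\sum n_i$.

Let $\cO=\{z:\|z\|<\infty\}$ and $\K=\cO/\{z:\|z\|=0\}$.
This is Robinson's asymptotic field \cite{LR}.
It is algebraically closed, since $\cO$ is a valuation ring of ${}^*\C$.
By countable saturation it is complete for the non-archimedean absolute value $\|\cdot\|$,
which is trivial on $\C$.
So $h_j(u)$ converges in $\K$ for $\|u\|<1$.
By Proposition~\ref{prop:eig}, the class of $\log(\lambda_j(x)/\omega_jx)$ in $\K$
is exactly $h_j(1/x)$ when $\|x\|>1$.

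The fraction field $k_0$ of ${}^*\Z\cap\cO$ embeds in $\K$, and $S\subset k_0^r$.
The irreducible components of the Zariski closure in $\K^r$ of a subset of $S$
are defined over $k_0$. They therefore meet $S$ in internal sets.

\smallskip
{\em Step 1: choice of a variety.}
Among the internal sets $S'\subset S$ with
\begin{equation}\label{eq:large}
d(S')>\frac12\sum n_i-\frac\eta2 ,
\end{equation}
choose one whose Zariski closure $V$ has the least dimension $m$.
Then $m\ge1$, and we may assume that $V$ is irreducible.
Cut each $[N_i,2N_i)$ into $\lceil X^{2\eps}\rceil$ equal parts,
and replace $S'$ by its intersection with the most populated box.
For a small real $\eps>0$ the inequality (\ref{eq:large}) persists.
By minimality, $S'$ is still Zariski dense in $V$.

Fix $\xi\in S'$. Let $\cT$ be the Tate algebra of the polydisc
$\|x_i-\xi_i\|\le e^{-\eps}\|N_i\|$.
The set $S'$ lies in the concentric polydisc whose radii are smaller
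by the factor $e^{-\eps}$. The functions
\[
G_i(x_i)=e_i\bigl(\log(x_i/\xi_i)+h_{j_i}(1/x_i)-h_{j_i}(1/\xi_i)\bigr)
\]
belong to $\cT$, and $G=\sum G_i$ vanishes on $S'$.

\smallskip
{\em Step 2: $G$ vanishes on a branch of $V$.}
We claim that $\cA=\cT/(I(V),G)$ has dimension $m$.
Suppose that its dimension is $m'<m$.
By Noether normalization \cite[\S6.1.2]{BGR},
there are $y_1,\dots,y_{m'}\in\cT$ of norm at most $1$
such that $\cA$ is finite over $\K\langle y_1,\dots,y_{m'}\rangle$.
We may assume $y_l(\xi)=0$, so that $\|y_l\|\le e^{-\eps}$ on $S'$.
Choose module generators $g_1,\dots,g_b\in\cT$ of norm at most $1$.
By the open mapping theorem, each $f\in\cT$ has an expansion in $\cA$ of the form
\[
f=\sum_{a,J}f_{a,J}\,g_a\,y^J,\qquad f_{a,J}\in\K,\quad\|f_{a,J}\|\le C\|f\| .
\]

Choose $m$ of the functions $2x_i$ that are algebraically independent on $V$.
Consider the $\mu=\binom{D+m}{m}$ monomials of degree at most $D$ in them.
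These have norm at most $e^D$.
By Zariski density, their values at suitable $\mu$ points of $S'$
form a matrix with determinant $\Delta\ne0$.
As $\Delta\in{}^*\Z$, we have $\|\Delta\|\ge1$.
On the other hand, insert the expansions into $\Delta$.
Only terms with $\mu$ distinct pairs $(a,J)$ survive.
If $m'=0$, there are none for large $D$.
If $m'\ge1$, such terms have total degree at least $c\mu^{1+1/m'}$ in $y$,
where $c>0$ is independent of the large integer $D$. Hence
\[
0\le\log\|\Delta\|\le\mu(D+\log C)-c\eps\mu^{1+1/m'} .
\]
This is impossible for large $D$, because $\mu^{1/m'}\gg D^{m/m'}$.

So $\dim\cA=m$, and $\cA$ has a component of dimension $m$.
This component contains a smooth point $p$ of $V$.
Since $\widehat\cO_{V,p}$ is a domain of dimension $m$, we have $G=0$ in it.

\smallskip
{\em Step 3: each non-constant coordinate on $V$ is algebraic over another coordinate.}
Otherwise Lemma~\ref{lem:abel} applies to some $G_i$.
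Now $G_i'$ is a series in $\C[[1/x]]$ that converges in $\K$ for $\|x\|>1$.
By the identity theorem, the differential equation holds for this formal series.
Its minimal monic equation over $\K(x)$ is then regular singular at $\infty$.
That equation has coefficients in $\C(x)$,
since $\K(x)$ and $\C((1/x))$ are linearly disjoint over $\C(x)$.
A formal solution at a regular singular point converges in the complex sense.
This contradicts the divergence of $h_{j_i}$.

\smallskip
{\em Step 4: $V$ is a product of lines.}
Divide the non-constant coordinates into classes of mutually algebraic ones.
By Step~3, each class $I$ has at least two elements.
The projection of $V$ to the coordinates in $I$ is a curve,
on which each of these coordinates has finite fibres.
So the projection $S'_I$ of $S'$ satisfies
\[
d(S'_I)\le\min_{i\in I}n_i\le\frac12\sum_{i\in I}n_i ,
\]
and $d(S')\le\sum_Id(S'_I)$.
By (\ref{eq:large}), the resulting bound $d(S')\le\frac12\sum n_i$
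cannot be improved by $\eta/2$.
Hence there is no constant coordinate, and no class has three or more elements.

An absolutely irreducible plane curve of degree $k\ge2$ has
$O_{k,\epsilon}(N^{1/k+\epsilon})$ integer points in a square of side $N$ \cite{BP}.
Such a curve would give $d(S'_I)\le\frac12\max_{i\in I}n_i$,
again an improvement by $\eta/2$.
So each class $\{i,l\}$ lies on a line $x_l=ax_i+b$, with $a,b\in k_0$ and $a\neq0$.

Finally, suppose that $V$ is smaller than the product of these lines.
Choose from each class a coordinate with the least $n_i$.
These coordinates satisfy a non-trivial polynomial equation on $V$.
Counting its zeros in a box gives $d(S')\le\sum_I\min_{i\in I}n_i-\eta$,
which is impossible.

\smallskip
{\em Step 5: the lines are diagonals.}
By Steps~2 and~4, $G_i(x)+G_l(ax+b)$ is constant near $p_i$ for each class $\{i,l\}$.
Put $z=ap_i/(ap_i+b)$.
The first two derivatives at $p_i$ show that $z$ and $z^2$ are both congruent to $-e_ie_l$
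modulo elements of absolute value less than $1$.
Hence $e_i=-e_l$ and $\|b\|<\|ap_i\|$.
Therefore $G_i'(x)$ and $aG_l'(ax+b)$ are both power series in $1/x$
converging for $\|x\|\ge\|p_i\|$, and their sum is zero. That is,
\[
\frac1x-\frac{2c_{j_i}}{x^3}+\cdots=\frac1{x+b/a}-\frac{2c_{j_l}}{a^2(x+b/a)^3}+\cdots .
\]
This gives $b=0$ and $a^2=c_{j_l}/c_{j_i}$ in $\K$.
But $a=\xi_l/\xi_i$ is positive and $c_+c_-<0$. So $j_i=j_l$ and $a=1$.
Thus every point of $S'$ is paired, a contradiction.
QED

\medskip
For four eigenvalues on a single branch we need an explicit precision.

\begin{lemma}\label{lem:four}
Let $0<\tau\le\frac14$, and let $\eps>0$ be sufficiently small in terms of $\tau$.
The number of $(x_1,\dots,x_4)\in[N^{1-\eps},N]^4$ with
$\{x_1,x_2\}\ne\{x_3,x_4\}$ and
\[
\Bigl|\log\frac{\lambda_j(x_1)\lambda_j(x_2)}{\lambda_j(x_3)\lambda_j(x_4)}\Bigr|
\le N^{-2-\tau}
\]
is $O(N^{2-\tau/3})$.
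\end{lemma}
Proof:
Write $A\lesssim B$ for $|A|\ll N^{C\eps}B$ with an absolute constant $C$.
Put $n_i=2x_i$, $k=n_1n_2-n_3n_4$, $y=n_1/n_3$ and $z=n_2/n_3$.
Proposition~\ref{prop:eig} gives $k\lesssim1$, and then
\[
k+4c_jn_3n_4(n_1^{-2}+n_2^{-2}-n_3^{-2}-n_4^{-2})\lesssim N^{-\tau}.
\]
Since $n_4/n_3-yz\lesssim N^{-2}$, this says that
\begin{equation}\label{eq:four}
k-4c_j(y-y^{-1})(z-z^{-1})\lesssim N^{-\tau}.
\end{equation}

Let $k=0$. As $c_j\neq0$, we may assume by symmetry that $y-1\lesssim N^{-\tau/2}$.
Write $y=p/q$ in lowest terms; then $p\ne q$.
The quadruple is $(ap,bq,aq,bp)$ with integers $a,b\le2N/q$.
So the count is
\[
\lesssim\sum_{q\le2N}qN^{-\tau/2}(N/q)^2\lesssim N^{2-\tau/2}.
\]

Let $k\ne0$. Then (\ref{eq:four}) gives $1\lesssim|y-y^{-1}|$.
Fix $k$ and $n_3$, and confine $n_1$ to one of $O(N^\tau)$ intervals of length $N^{1-\tau}$.
By (\ref{eq:four}), $n_2$ is confined to an interval of length $\lesssim N^{1-\tau}$.
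We count the solutions of $n_1n_2\equiv k\pmod{n_3}$ in this box.
Remove the factor $\gcd(n_1,n_3)$, which divides $k$, complete the sums,
and apply Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK}.
This gives $\lesssim N^{1-2\tau}+N^{1/2}$ solutions.
So the total is $\lesssim N\cdot N^\tau\cdot N^{1-2\tau}=N^{2-\tau}$.
QED

\section{A comparison with the Riemann zeta function}

Write $s=\sigma+it$ and $L=\log T$, and let $\E$ denote the average over $t\in[T,2T]$.
With $\zeta(s,\frac12)=(2^s-1)\zeta(s)$, put
\[
Z(s)=(\omega_+^{-s}+\omega_-^{-s})\,\zeta(s,\tfrac12).
\]
Define polynomials $p_{j,k}$ of degree $k$ by $e^{-sh_j(u)}=\sum_kp_{j,k}(s)u^{2k}$.
Thus $p_{j,0}=1$ and $p_{j,1}=-c_js$.

\begin{lemma}\label{lem:left}
For $n\ge0$, $-\frac32\le\sigma+2n\le\frac12$ and $t\ge1$, we have
\[
\zeta_Q(s)=\sum_{j=\pm}\sum_{k=0}^n\omega_j^{-s}p_{j,k}(s)\zeta(s+2k,\tfrac12)
+O_n(t^{(1-\sigma)/2}).
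\]
Consequently $\zeta_Q(s)/Z(s)\to1$ as $t\to\infty$,
uniformly in each strip $-A\le\sigma\le-\frac12$.
\end{lemma}
Proof:
We have
\[
\lambda_j(x)^{-s}=(\omega_jx)^{-s}\Bigl(\sum_{k\le n}p_{j,k}(s)x^{-2k}
+O\bigl(\min\{(t/x^2)^n,(t/x^2)^{n+1}\}\bigr)\Bigr).
\]
The sum of the errors over $x$ is holomorphic for $\sigma+2n>-1$.
Splitting it at $x=\sqrt t$ gives the formula.
For $-A\le\sigma\le-\frac12$ we have $|Z(s)|\asymp t^{1/2-\sigma}$.
By the functional equation and the convexity bound for $\zeta$,
the terms with $k\ge1$ are of smaller order.
QED

\medskip
The proof also shows that $\zeta_Q$ has polynomial growth in vertical strips.

\medskip
\noindent Proof of Theorem~\ref{th:3}:
(i) Take $n$ large and $-\frac32\le\sigma+2n\le-\frac12$.
Lemma~\ref{lem:left} and the functional equation of $\zeta$ give
$\zeta_Q/Z=1+B(s)/s+O(t^{-2})$, where
\[
B(s)=4\pi^2\,\frac{(c_+\omega_+^{-s}+c_-\omega_-^{-s})(2^{s+2}-1)\zeta(-1-s)}
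{(\omega_+^{-s}+\omega_-^{-s})(2^s-1)\zeta(1-s)} .
\]
On the line $\sigma=-2n-1$ we therefore have
\[
\frac{\zeta_Q'}{\zeta_Q}(s)=-\log t+U(t)+\frac{C+B'(s)}{it}+O(t^{-2}),
\]
where $U$, $B$ and $B'$ are uniformly almost periodic in $t$.
For large $n$, the function $(D'/D)(k-s)$ is almost periodic on this line too.
So the assumed identity and Stirling's formula give a second expansion
$C_1\log t+U_1(t)+C_2/t+O(t^{-2})$, with $U_1$ almost periodic.
An almost periodic function tending to zero vanishes.
Hence $B'$ is constant, and so is the bounded function $B$.
But $B$ is not identically zero, and it vanishes at $-2+2\pi i/\log2$.

(ii) For any one $p$ in the product,
$p\lambda_+(x)$ would be an eigenvalue for every $x$.
This contradicts Proposition~\ref{prop:paucity} with $r=2$ and $y=\log p$.
QED

\medskip
Enlarge $x_0$ so that $\lambda_j(x)\ge1$ and
$\log\lambda_j(x+1)-\log\lambda_j(x)\gg1/x$.
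The theorem of Montgomery and Vaughan \cite{MV} then gives
\begin{equation}\label{eq:MV}
\E\Bigl|\sum_xa_x\lambda_j(x)^{-it}\Bigr|^2\ll\sum_x\Bigl(1+\frac xT\Bigr)|a_x|^2 ,
\end{equation}
and likewise with $\omega_jx$ in place of $\lambda_j(x)$.

\begin{lemma}\label{lem:mean}
For $\frac14\le\sigma\le1$ and $T/2\le t\le3T$,
\begin{equation}\label{eq:poly}
\zeta_Q(s)=\sum_{j=\pm}\sum_{x_0\le x\le T}\lambda_j(x)^{-s}+O(1).
\end{equation}
For $\frac14\le\sigma\le\frac12$,
\begin{equation}\label{eq:diff}
\E|\zeta_Q(s)-Z(s)|^2\ll T^{1/2-\sigma}L .
\end{equation}
\end{lemma}
Proof:
Up to $O(1)$, the difference $\zeta_Q-Z$ is the sum of the terms
$\lambda_j(x)^{-s}-(\omega_jx)^{-s}\ll Tx^{-\sigma-2}$.
Those with $x>T$ contribute $O(1)$.
So (\ref{eq:poly}) follows from the corresponding formula for $\zeta$
\cite[Theorem 4.11]{T}.

For (\ref{eq:diff}), apply (\ref{eq:MV}) directly to the terms with $x\le\sqrt T$.
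Write each remaining term as $(\omega_jx)^{-s}\sum_{k\ge1}(-sg(x))^k/k!$,
where $g(x)=\log(\lambda_j(x)/\omega_jx)\ll x^{-2}$.
By (\ref{eq:MV}), the part with a given $k$ has $L^2$ norm
\[
\ll\frac{(CT)^k}{k!}\Bigl(\sum_{x>\sqrt T}\Bigl(1+\frac xT\Bigr)x^{-2\sigma-4k}\Bigr)^{1/2}
\ll\frac{C^k}{k!}\,T^{1/4-\sigma/2}.
\]
Now sum over $k$.
QED

\medskip
As $\sigma\to+\infty$, the function $\lambda_1^s\zeta_Q(s)$ tends to a positive integer.
Together with polynomial growth, this lets us apply the classical arguments of
\cite[\S\S9.2, 9.4, 9.9]{T}.
They give $O(L)$ zeros with $\Re\rho>-\frac12$ in each unit interval of height near $T$,
and a change of $O(L)$ in the argument along bounded horizontal segments.
Put $J(\sigma)=\E\log|\zeta_Q(\sigma+it)|$ and $a_+=\max(a,0)$.
Littlewood's lemma gives
\begin{equation}\label{eq:littlewood}
J(\sigma)=\frac{2\pi}T\sum_{\rho\in\cZ(T)}(\Re\rho-\sigma)_++O(1)
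\qquad(-\tfrac12\le\sigma\le1).
\end{equation}
On $\sigma=-\frac12$, Lemma~\ref{lem:left} and Stirling's formula give
$|\zeta_Q|\asymp t$ and $\arg\zeta_Q=-t\log t+O(t)$.
The argument principle and (\ref{eq:littlewood}) now yield
\begin{equation}\label{eq:count}
N(T)=\frac{TL}{2\pi}+O(T),\qquad
\sum_{\rho\in\cZ(T)}\Bigl(\Re\rho-\frac12\Bigr)=O(T).
\end{equation}

\section{The zeros}

We use two standard facts on random holomorphic functions.
First, a family with locally uniformly bounded second moments is tight.
Second, if it converges in law to a function that is almost surely not identically zero,
then the zeros converge in law, by Hurwitz's theorem.
In that case Fatou's lemma applies to the number of zeros in any open set.

\medskip
\noindent Proof of Theorem~\ref{th:2}:
We may replace $\zeta_Q$ by the sum in (\ref{eq:poly}).
Tightness follows from (\ref{eq:MV}).
Fix a small $\eta>0$ and put $X=\exp(1/(\delta\sqrt\eta))$.
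Then $X\to\infty$ and $X=T^{o(1)}$.
By (\ref{eq:MV}), the normalized sum over $x\notin[X^\eta,X]$ has mean square
$O(\delta+\sqrt\eta+e^{-2\Re z/\sqrt\eta})$, locally uniformly in $z$.
It therefore suffices to study
\[
\Phi(z)=\sqrt{\delta/v}\sum_{j=\pm}\ \sum_{X^\eta\le x\le X}\lambda_j(x)^{-1/2-it-\delta z}
\]
and then let $\eta\to0$.

Expand the average of a product of $r$ values of $\Phi$ or $\overline\Phi$.
A tuple $(x_i)$ has weight $O(\prod x_i^{-1/2})$
and frequency $\sum e_i\log\lambda_{j_i}(x_i)$.
Let $K$ be as in Proposition~\ref{prop:paucity}.
The tuples whose frequency exceeds $X^{-K}$ in absolute value
contribute $O(X^{K+r}/T)=o(1)$.
By a dyadic decomposition, the other unpaired tuples
contribute $O(X^{-1/K}\log^rX)=o(1)$.
Tuples that are paired in more than one way contribute $O(X^{-\eta}\log^rX)=o(1)$.
What remains is Wick's sum over the pairings of a $\Phi$ with a $\overline\Phi$,
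with covariance
\[
\frac\delta v\sum_{j,x}\lambda_j(x)^{-1-\delta(z+\bar w)}
\longrightarrow\int_{\sqrt\eta}^{1/\sqrt\eta}e^{-u(z+\bar w)}\,du .
\]
By the method of moments, $\Phi$ tends to the complex Gaussian process
with this covariance. As $\eta\to0$, the covariance tends to $1/(z+\bar w)$.

The limit function can be written as
$\frac{\sqrt2}{z+1}\sum_{n\ge0}a_n(\frac{z-1}{z+1})^n$,
with independent standard complex Gaussian $a_n$.
By \cite{PV}, the zeros of $\sum a_nu^n$ in the unit disc are determinantal
with the Bergman kernel of the disc.
The conformal map carries it to the kernel $1/(\pi(z+\bar w)^2)$.
QED

\medskip
\noindent Proof of Theorem~\ref{th:1}(iii):
The limit process has intensity $1/(4\pi(\Re z)^2)$.
So the region $\Re z>1$, $0<\Im z<1$ contains $1/(4\pi)$ points on average.
By Fatou's lemma, for each $\eps>0$ there is $C\ge1$ such that
\begin{equation}\label{eq:density}
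\#\{\rho\in\cZ(T):\Re\rho>\tfrac12+\delta\}\ge(1-\eps)\frac{T}{4\pi\delta}
\qquad\Bigl(\frac CL\le\delta\le\frac1C\Bigr).
\end{equation}
Indeed, a sequence of exceptions with $C\to\infty$ would contradict Theorem~\ref{th:2}.
The choice $\delta=C/L$ gives the positive proportion.
Integrating (\ref{eq:density}) over $\delta$ gives the lower bound in (\ref{eq:right}).
By (\ref{eq:MV}), (\ref{eq:poly}) and the concavity of the logarithm,
$J(\frac12)\le\frac12\log L+O(1)$.
So the upper bound follows from (\ref{eq:littlewood}).
QED

\begin{proposition}\label{prop:near}
If $\psi(T)\to\infty$, then at least $(\frac12-o(1))N(T)$ zeros in $\cZ(T)$
satisfy $|\Re\rho-\frac12|<\psi(T)/L$.
\end{proposition}
Proof:
Consider the random entire functions
\[
F_T^j(z)=L^{-1/2}\sum_{x_0\le x\le T}\lambda_j(x)^{-1/2-it-z/L}.
\]
By (\ref{eq:MV}), $\E|F_T^j(z)|^2\ll e^{3|\Re z|}$ for all $z$.
It suffices to argue along a sequence of $T$ on which
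$(F_T^+,F_T^-)$ converges in law, say to $(F^+,F^-)$.
By (\ref{eq:poly}), $L^{-1/2}\zeta_Q(\frac12+it+z/L)$ converges in law to $F=F^++F^-$.

The moment bound passes to the limit.
So almost surely $F$ has exponential type and
$\int|F(iy)|^2(1+y^2)^{-1}dy<\infty$.
By the Paley--Wiener theorem, $F(z)=\langle m,e^{-uz}\rangle$
for a distribution $m$ of compact support in $u\in\R$.
We claim that almost surely the support of $m$ contains $[0,\frac12]$.

Fix $0<b<\frac12$, put $N=T^b$, and choose $0<\tau\le\frac14$ with $b(2+\tau)<1$.
Take $\eps<\tau/6$ as in Lemma~\ref{lem:four}.
Let $\phi\ne0$ be a real smooth function with compact support in $((1-\eps)b,b)$. Then
\[
F^j_{T,\phi}(y)=L^{-1/2}\sum_x\phi\Bigl(\frac{\log\lambda_j(x)}L\Bigr)
\lambda_j(x)^{-1/2-it-iy/L}
\]
is the convolution of $y\mapsto F_T^j(iy)$ with a fixed Schwartz function.
The moment bound is uniform in $y$.
So $F^j_{T,\phi}$ converges, jointly with $F^\pm_T$,
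to the corresponding convolution $F^j_\phi$. Put
\[
A_T^j(Y)=\frac1Y\int_0^Y|F^j_{T,\phi}(y)|^2dy,\qquad
k(y)=\int\phi(u)^2e^{-iuy}du ,
\]
and define $A^j(Y)$ from $F^j_\phi$ in the same way.

To bound $\E(A_T^j(Y)-k(0)/\omega_j)^2$, majorize the uniform density of $t$
by a constant multiple of $T^{-1}W(t/T)$.
Here $W$ is a probability density whose Fourier transform has compact support.
Then only frequencies of size $O(1/T)$ contribute.
In the second moment this leaves the diagonal alone.
In the fourth moment, the unpaired terms contribute $O(N^{2\eps-\tau/3})=o(1)$
by Lemma~\ref{lem:four}.
Evaluating the paired terms, we obtain
\[
\limsup_{T\to\infty}\E\Bigl(A_T^j(Y)-\frac{k(0)}{\omega_j}\Bigr)^2
\ll\frac1{Y^2}\int_0^Y\!\!\int_0^Y|k(y-y')|^2dy\,dy'\ll\frac1Y .
\]
Hence $A^j(Y)\to k(0)/\omega_j$ in probability as $Y\to\infty$.
If the supports of $m$ and $\phi$ are disjoint, then $F_\phi^+=-F_\phi^-$,
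and so $A^+(Y)=A^-(Y)$ for all $Y$.
Since $\omega_+\ne\omega_-$, this event has probability zero.
Countably many choices of $b$ and $\phi$ prove the claim.

We now use the Cartwright--Levinson theorem \cite[Lecture 17]{L}.
If the convex hull of the support of $m$ has length $a$,
then the number $n(R)$ of zeros of $F$ in $|z|<R$ satisfies $n(R)/R\to a/\pi$.
Here $a\ge\frac12$ almost surely.
By Fatou's lemma, the mean of $n(R)$ is at least $(1-o(1))R/(2\pi)$ as $R\to\infty$.
On the other hand, the mean number of zeros of
$\zeta_Q(\frac12+it+z/L)$ in $|z|<R$ is at most
\[
\frac{2R}{TL}\Bigl(\#\{\rho\in\cZ(T):|\Re\rho-\tfrac12|<R/L\}+O(L)\Bigr).
\]
Let $T\to\infty$, apply Fatou's lemma again, and then let $R\to\infty$.
This gives at least $(1-o(1))TL/(4\pi)$ zeros in the stated range.
QED

\medskip
It remains to find the other half.
They lie where $Z$ overtakes $\zeta_Q-Z$ as we move to the left.
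We need the following bound, uniformly for $\frac12\le\sigma\le1$:
\begin{equation}\label{eq:logzeta}
\E\log^+|\zeta(\sigma+it)|=o(\log L).
\end{equation}
Heath-Brown \cite{HB} proved that
$\int_0^T|\zeta(\frac12+it)|^{2k}dt\ll_kTL^{k^2}$ whenever $1/k$ is a positive integer.
By concavity of the logarithm, and letting $k\to0$, we get
$\int_0^{T}\log^+|\zeta(\frac12+it)|\,dt=o(T\log L)$.
In $\sigma>\frac12$, the function $(s-1)\zeta(s)/s$ is holomorphic of polynomial growth.
So the logarithm of its modulus is at most the Poisson integral of its boundary values.
This proves (\ref{eq:logzeta}).

\medskip
\noindent Proof of Theorem~\ref{th:1}(i) and (ii):
Put $\ell=\log L$ and $u(\rho)=(\frac12-\Re\rho)L/\ell$.
Let $\nu$ be the measure with mass $2\pi/(TL)$ at $u(\rho)$ for each $\rho\in\cZ(T)$.
By (\ref{eq:count}) and (\ref{eq:right}),
\[
\int d\nu=1+o(1),\qquad\int u\,d\nu=o(1),\qquad\int(-u)_+\,d\nu=\frac12+o(1).
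\]
Take $\sigma=\frac12-\ell/L$, so that $T^{1/2-\sigma}=L$.
The functional equation of $\zeta$ gives $|Z(s)|\ll L|\zeta(1-\sigma+it)|$,
and (\ref{eq:diff}) gives $\E|\zeta_Q-Z|^2\ll L^2$.
With (\ref{eq:logzeta}) we obtain $J(\sigma)\le\ell+o(\ell)$.
By (\ref{eq:littlewood}), this means that
\[
\int(1-u)_+\,d\nu\le1+o(1).
\]
Since $(u-1)_+=(1-u)_+-1+u$, it follows that $\int(u-1)_+\,d\nu=o(1)$.
Hence $\nu(u\ge1+\eps)\to0$. It also follows that
\[
\int_0^1\nu(u\le a)\,da=\int\bigl((1-u)_+-(-u)_+\bigr)d\nu\le\frac12+o(1).
\]
The integrand $\nu(u\le a)$ is non-decreasing in $a$.
By Proposition~\ref{prop:near}, it is at least $\frac12-o(1)$ for each fixed $a>0$.
Therefore $\nu(u\le a)\to\frac12$ for every $0<a<1$.
This proves (i) and the upper bound in (ii).
The lower bound in (ii) is Proposition~\ref{prop:near}.
QED

\begin{remark}
We have not determined how many of the zeros in {\rm(ii)}
lie exactly on the critical line.
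By {\rm(i)} and {\rm(iii)}, their upper proportion among all zeros
is less than $\frac12$.
We expect that it is zero and that the limit $F$ above is Gaussian,
but Proposition~\ref{prop:paucity} controls all moments
only for sums of length $T^{o(1)}$.
\end{remark}

\end{document}
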